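\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HG}{H\backslash G}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Distribution of dense lattice orbits]{A short proof of the Gorodnik--Weiss theorem on dense lattice orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodnik and Weiss found the limiting distribution of a dense orbit of a lattice $\Gamma\subset G$ on $\HG$, for $H$ semisimple and balanced and $\Gamma$ ordered by a matrix norm or a symmetric space metric. We give a short proof of their theorem in full generality. Duality is reduced to one two-sided inequality, and each volume computation to one application of dominated convergence. The equidistribution theorem of Shah, which the original proof quotes, is derived here from the theorems of Ratner and Dani--Margulis on one-parameter unipotent flows, using an identity in $\SL(2,\R)$ and an elementary fact about root systems.
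\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice $\Gamma$ in a Lie group $G$ acts on each homogeneous space $V=\HG$, often with dense orbits and usually with no finite invariant measure. To describe an orbit $x\Gamma$, one orders $G$ by a proper function $D$ and compares, for $\varphi\in C_c(V)$, the quantities
\[
S_{\varphi,x}(T)=\sum_{\gamma\in\Gamma,\ D(\gamma)<T}\varphi(x\gamma),
\qquad
\widetilde S_{\varphi,x}(T)=\int_{\{D<T\}}\varphi(xg)\,dm(g),
\]
where $m$ is Haar measure. The main theorem of Gorodnik and Weiss \cite[Corollary 2.12]{GW} says that, for semisimple $H$ and natural choices of $D$, both have the same asymptotics along every dense orbit, and identifies the limiting density. It is restated below as Theorem \ref{thm: main}. Our aim is a short and complete proof.

\subsection{A simple case}
Take $H=\SL(2,\R)$. Duality turns the question into one about the translates, by large $h\in H$, of a small open piece of a dense $H$-orbit in $G/\Gamma$. Bounded factors on either side of $h$ do not affect equidistribution of these translates. Now the identity
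\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\]
shows that every large $h$ is unipotent up to bounded factors, and that these factors hardly change as $t$ runs over $[T,(1+\vre)T]$. So it is enough to know that the unipotent trajectories of almost all points of the piece are uniformly distributed, and this follows from Ratner's theorem. Exchanging a diagonal element for a unipotent one in this way is an idea of Eskin, Margulis and Mozes \cite[\S4]{EMM}.

\subsection{The general problem}
The known proof has three parts: duality, the volumes of `skew balls' in $H$, and equidistribution in $G/\Gamma$. We keep this plan, which is due to \cite{GW}, and shorten each part.

Duality goes back to \cite{DRS,EM} for discrete orbits and to Ledrappier \cite{Le} for dense ones. Gorodnik and Nevo \cite{GN} developed it further to obtain almost everywhere theorems. In \S\ref{sec: duality} we localize on $G$ rather than on $V$, and treat the sum and the integral by the same inequality. No section of $G\to V$ is needed.

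For matrix norms, the volume asymptotics are proved in \cite{GW} for irreducible representations satisfying a genericity condition. The general case is due to Maucourant \cite{Ma}. We use his polytope and his idea of rescaling along one of its faces; in suitable linear coordinates, all that remains is dominated convergence (\S\ref{sec: matrix}). A second change of variables handles the Riemannian case in the same way (\S\ref{sec: riem}). For other treatments of that case see \cite{GW,GO} and the effective work of Lin and Sarkar \cite{LS}.

For equidistribution, \cite{GW} relies on a statement about translates of weighted orbits of a maximal compact subgroup, extracted from the proofs of Shah \cite{Sh}. Translates of open pieces of the $H$-orbit, as in \cite[Corollary 1.3]{Sh}, are more convenient, and we prove what we need about them in \S\ref{sec: ratner}. In higher rank a large element need not be unipotent up to bounded factors. However, any point of a Cartan subspace of dimension $r$ can be reached from the origin by $r$ moves along coroots, and each move is governed by the identity above. I have not found this reduction in the literature. It replaces the nondivergence, linearization and representation theory of \cite{Sh}. The deep results we quote are those of Ratner and Dani--Margulis on \emph{one-parameter} unipotent flows, stated in \S\ref{sec: ratner}. Linearization is of course present in their proofs, but we make no further use of it. A reader who grants Shah's theorem, as \cite{GW} does, can stop after \S\ref{sec: riem}.

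\section{Notation and statement of results}

\subsection{The general setup}
Let $G$ be a locally compact second countable group, $\Gamma$ a lattice, and $X=G/\Gamma$. Scale the Haar measure $m$ so that the induced measure $m'$ on $X$ has mass one. Let $H$ be a closed subgroup with left Haar measure $\lambda$, and let $D:G\to[0,\infty)$ be continuous and proper. The \emph{skew balls} are
\[
H_T[g_1,g_2]=\{h\in H: D(g_1hg_2)<T\},\qquad H_T=H_T[e,e].
\]
We fix $g_0\in G$ and write
\[
x=Hg_0\in\HG,\qquad z=g_0\Gamma\in X,\qquad B_T(y)=H_T[g_0^{-1},y].
\]
The orbit $x\Gamma$ is dense if and only if $Hz$ is dense, since both conditions say that $Hg_0\Gamma$ is dense in $G$.

\subsection{Duality}
Consider the following hypotheses, adapted from \cite{GW}.
\begin{itemize}
\item[{\bf UC}] For each $\kappa>1$ there is a neighborhood $\cO$ of $e$ such that $D(gu)\le\kappa D(g)$ for all $g\in G$ and $u\in\cO$.
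\item[{\bf D1}] For each compact $Q\subset G$ and $\vre>0$ there is $\kappa>1$ such that
\[
\limsup_{T\to\infty}\frac{\lambda(B_{\kappa T}(y))}{\lambda(B_T(y))}\le1+\vre\qquad(y\in Q).
\]
\item[{\bf E}] For each $y\in G$ and $F\in C_c(X)$,
\[
\frac1{\lambda(B_T(y))}\int_{B_T(y)}F(h^{-1}z)\,d\lambda(h)\longrightarrow\int_XF\,dm'\qquad(T\to\infty).
\]
\end{itemize}

\begin{thm}[cf.\ {\cite[Theorem 2.2]{GW}}]\label{thm: duality}
If UC, D1 and E hold, then $S_{\varphi,x}(T)\sim\widetilde S_{\varphi,x}(T)$ for every nonzero $\varphi\ge0$ in $C_c(\HG)$.
\end{thm}

\subsection{Distance functions}
We call $G,H,D$ \emph{standard} if $G$ is a Lie group, $H$ is connected, semisimple and noncompact, and one of the following holds.
\begin{itemize}
\item[(M)] $D(g)=\max\{1,\|\Psi(g)\|\}$, where $\|\cdot\|$ is any norm on $\Mat_d(\R)$ and $\Psi:G\to\GL(d,\R)$ is a representation with compact kernel whose image is closed in $\Mat_d(\R)$.
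\item[(S)] $G$ is connected and semisimple with finite center, and $D(g)=\exp d(o,go)$ for a point $o$ of its symmetric space, with the metric given by the Killing form.
\end{itemize}
The left and right symmetric spaces give the same function in (S). In both cases $H$ has finite center, because it has a linear representation with compact kernel. In both cases there is also a continuous function $\theta$ on $G$ with $\theta(e)=1$ and
\begin{equation}\label{eq: theta}
D(g_1gg_2)\le\theta(g_1)\,D(g)\,\theta(g_2).
\end{equation}
In case (S) take $\theta=D$. In case (M) let $\theta(g)$ be the largest of $1$ and the operator norms of left and right multiplication by $\Psi(g)$.

\begin{thm}[\cite{GW,Ma}]\label{thm: volume}
If $G,H,D$ are standard, there are $\delta>0$, $\ell\ge0$ and a positive continuous function $C$ on $G\times G$ such that
\[
\lambda(H_T[g_1,g_2])\sim C(g_1,g_2)\,T^\delta(\log T)^\ell\qquad(g_1,g_2\in G).
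\]
\end{thm}

Here $G$ and $H$ are unimodular, so $\HG$ has an invariant measure $\nu$ with $dm=d\lambda\,d\nu$. Also $C(g_0^{-1},g)$ depends only on $Hg_0$ and $Hg$. The \emph{limiting measure} is
\[
d\nu_x(Hg)=\frac{C(g_0^{-1},g)}{C(e,e)}\,d\nu(Hg).
\]
Its density is $\lim_T\lambda(H_T[g_0^{-1},g])/\lambda(H_T)$, so it is the measure $\nu_x$ of \cite{GW}.

\subsection{Balanced groups}
Let $\pi_j$ be the projections of $H$ onto the simple factors of its adjoint group. We call $H$ \emph{balanced} if, for all $j$, all compact $Q\subset\pi_j(H)$ and all $g_1,g_2\in G$,
\[
\lambda\big(H_T[g_1,g_2]\cap\pi_j^{-1}(Q)\big)=o\big(\lambda(H_T[g_1,g_2])\big).
\]
This rules out compact factors, and is automatic when $H$ is simple and noncompact. A sequence $(h_n)$ in $H$ is \emph{strongly divergent} if $\pi_j(h_n)\to\infty$ for every $j$.

\begin{thm}[cf.\ {\cite[Corollary 1.3]{Sh}}]\label{thm: translates}
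Let $G$ be a Lie group and $H$ a connected semisimple subgroup with finite center. Suppose $Hz$ is dense in $X$ and $(h_n)$ is strongly divergent. Then for all $\psi\in C_c(H)$ and $F\in C_c(X)$,
\[
\int_H\psi(b)F(h_nbz)\,d\lambda(b)\longrightarrow\int_H\psi\,d\lambda\int_XF\,dm'.
\]
\end{thm}

\subsection{The main theorem}

\begin{thm}[Gorodnik--Weiss]\label{thm: main}
Suppose $G,H,D$ are standard, $H$ is balanced, and $x\Gamma$ is dense in $\HG$. Then for every $\varphi\in C_c(\HG)$,
\begin{equation}\label{eq: main}
\lim_{T\to\infty}\frac{S_{\varphi,x}(T)}{\lambda(H_T)}
=\lim_{T\to\infty}\frac{\widetilde S_{\varphi,x}(T)}{\lambda(H_T)}
=\int_{\HG}\varphi\,d\nu_x.
\end{equation}
In particular $S_{\varphi,x}(T)\sim\widetilde S_{\varphi,x}(T)$ whenever the last integral is nonzero. For every bounded $A\subset\HG$ with $\nu(\partial A)=0$,
\[
\frac{\#\{\gamma\in\Gamma: D(\gamma)<T,\ x\gamma\in A\}}{\lambda(H_T)}\longrightarrow\nu_x(A).
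\]
\end{thm}

\section{Duality}\label{sec: duality}

\begin{proof}[Proof of Theorem \ref{thm: duality}]
As usual, we can write $\varphi(Hg)=\int_Hf(h^{-1}g)\,d\lambda(h)$ with $f\ge0$ in $C_c(G)$. Let $\eta$ be either counting measure on $\Gamma$ or $m$. The two quantities to be compared are the two values of
\[
S^\eta(T)=\int_H\int_Gf(h^{-1}g_0g)\,\one[D(g)<T]\,d\eta(g)\,d\lambda(h).
\]
Given $\vre>0$, take $\kappa$ from D1 for $Q=\supp f$, and then a symmetric $\cO$ from UC. We show that $\limsup_T S^{\eta}(T)/S^{\eta'}(T)\le(1+\vre)^2$ for either order of the two measures. This bound is preserved when we add functions $f$. So by a partition of unity we may assume that $0\ne f$ is supported in $y\cO$ for some $y\in Q$.

If $f(h^{-1}g_0g)\neq0$ then $g\in g_0^{-1}hy\cO$, so $D(g)$ and $D(g_0^{-1}hy)$ agree up to a factor $\kappa$. Putting $F^\eta(g'\Gamma)=\int_G f(g'g)\,d\eta(g)$, we get
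\[
\int_{B_{T/\kappa}(y)}F^\eta(h^{-1}z)\,d\lambda(h)\le S^\eta(T)\le\int_{B_{\kappa T}(y)}F^\eta(h^{-1}z)\,d\lambda(h).
\]
For $\eta=m$, the function $F^\eta$ is the constant $\int f\,dm$. For counting measure it lies in $C_c(X)$ and has integral $\int f\,dm$, so E applies. Thus in both cases the outer terms are asymptotic to $\lambda(B_{T/\kappa}(y))\int f\,dm$ and $\lambda(B_{\kappa T}(y))\int f\,dm$. By D1, the upper limit of their ratio is at most $(1+\vre)^2$.
\end{proof}

\section{The limiting density}\label{sec: density}

\begin{proof}[Proof of Theorem \ref{thm: main} assuming Theorems \ref{thm: volume} and \ref{thm: translates}]
Condition UC follows from \eqref{eq: theta}, and D1 from Theorem \ref{thm: volume}.

To check E, fix $y$, write $B_T=B_T(y)$, and assume $F\ge0$. Let $\kappa>1$. By \eqref{eq: theta} there is a probability density $\psi\in C_c(H)$ such that $b^{\pm1}B_T\subset B_{\kappa T}$ for all $T$ and all $b\in\supp\psi$. Put $I(h)=\int_H\psi(b)F(h^{-1}bz)\,d\lambda(b)$. Substituting $h\mapsto bh$ and averaging over $b$ gives
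\begin{equation}\label{eq: smoothing}
\int_{B_{T/\kappa}}I\,d\lambda\le\int_{B_T}F(h^{-1}z)\,d\lambda(h)\le\int_{B_{\kappa T}}I\,d\lambda.
\end{equation}
By Theorem \ref{thm: translates}, for each $\vre>0$ there are compact sets $Q_j$ such that $|I-\int F\,dm'|<\vre$ outside $\bigcup_j\pi_j^{-1}(Q_j)$. Since $I$ is bounded and $H$ is balanced, the average of $I$ over $B_T$ tends to $\int F\,dm'$. By \eqref{eq: smoothing} and Theorem \ref{thm: volume}, every limit point of the averages in E lies between $\kappa^{-\delta}\int F\,dm'$ and $\kappa^{\delta}\int F\,dm'$. Letting $\kappa\to1$ proves E.

Next, since $dm=d\lambda\,d\nu$,
\[
\frac{\widetilde S_{\varphi,x}(T)}{\lambda(H_T)}=\int_{\HG}\varphi(Hg)\,\frac{\lambda(B_T(g))}{\lambda(H_T)}\,d\nu(Hg).
\]
For $g$ in a compact set, \eqref{eq: theta} gives $B_T(g)\subset H_{cT}$ with $c$ fixed. So by Theorem \ref{thm: volume} and bounded convergence, the integral tends to $\int\varphi\,d\nu_x$. Theorem \ref{thm: duality} now gives \eqref{eq: main} for $\varphi\ge0$, and linearity gives it in general. The last assertion follows by approximating $\one_A$ from above and below in $L^1(\nu_x)$ by functions in $C_c(\HG)$.
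\end{proof}

\section{Matrix norms and volumes}\label{sec: matrix}

Fix a Cartan decomposition $H=K\exp(\ga^+)K$, where $\ga^+$ is a closed Weyl chamber in a Cartan subspace $\ga$ of dimension $r$. Give $\ga$ an inner product invariant under the Weyl group $W$. Let $\alpha$ run over the positive roots, with multiplicities $m_\alpha$, and put
\[
2\rho=\sum_\alpha m_\alpha\alpha,\qquad
\xi(Y)=e^{2\rho(Y)}\prod_\alpha\big(1-e^{-2\alpha(Y)}\big)_+^{m_\alpha},
\]
where $s_+=\max\{s,0\}$. Thus $0\le\xi\le e^{2\rho}$, and $\xi$ vanishes off $\ga^+$. After rescaling $\lambda$, the integration formula \cite[Ch.~I, Theorem 5.8]{He} reads
\begin{equation}\label{eq: cartan}
\lambda(H_T[g_1,g_2])=\int_{K\times K}\int_{\ga}\xi(Y)\,\one\big[D(g_1k_1e^Yk_2g_2)<T\big]\,dY\,dk,
\end{equation}
with $k=(k_1,k_2)$. Throughout this section and the next, $T=e^t$ with $t\ge1$.

It suffices to prove the asymptotics in Theorem \ref{thm: volume} for fixed $g_1,g_2$. Indeed, \eqref{eq: theta} then gives
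\[
C(g_1,g_2)\le\big(\theta(u_1)\theta(u_2)\big)^\delta\,C(u_1g_1,g_2u_2)\qquad(u_1,u_2\in G),
\]
and this inequality, used also for $u_1^{-1},u_2^{-1}$, shows that $C$ is continuous.

\begin{proof}[Proof of Theorem \ref{thm: volume} in case (M)]
Write $\Psi(e^Y)=\sum_\chi e^{\chi(Y)}\Pi_\chi$, where the $\Pi_\chi$ are the projections onto the weight spaces. The norms $N_k(A)=\|\Psi(g_1k_1)A\Psi(k_2g_2)\|$ are uniformly equivalent, so there is $c>0$ with
\begin{equation}\label{eq: weights}
N_k(\Psi(e^Y))\ge e^{\chi(Y)-c}\qquad\text{for all }k,\ Y,\ \chi.
\end{equation}
The polyhedron
\[
P=\{Y\in\ga:\ \chi(Y)\le1\text{ for all }\chi,\ \ \alpha(Y)\ge0\text{ for all }\alpha\}
\]
contains no ray, because $D$ is proper; hence it is compact. Let $\delta>0$ be the maximum of $2\rho$ on $P$, let $\cF$ be the face where it is attained, and let $\ell=\dim\cF$. Call $\chi$ or $\alpha$ \emph{active} if its inequality is an equality on all of $\cF$. The active equations define the affine hull $\hat\cF$ of $\cF$, and the other inequalities are strict on the relative interior of $\cF$. Let $\gb$ be the orthogonal complement of the direction of $\hat\cF$, and let $Z_0$ be the point of $\gb\cap\hat\cF$.

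Substitute $Y=tY'+Z$ in \eqref{eq: cartan}, with $Y'\in\hat\cF$ and $Z\in\gb$. Since $dY=t^\ell\,dY'\,dZ$,
\begin{equation}\label{eq: rescaled}
\frac{\lambda(H_T[g_1,g_2])}{e^{\delta t}\,t^\ell}
=\iiint e^{-\delta t}\xi(Y)\,\one\big[N_k(e^{-t}\Psi(e^Y))<1\big]\,dY'\,dZ\,dk.
\end{equation}

\emph{Domination.} The integrand is at most $e^{2\rho(Z)}$. By \eqref{eq: weights} it vanishes unless $Y\in(t+c)P$. Projecting this condition along $\gb$ confines $Y'$ to a bounded set independent of $t$. The active inequalities confine $Z$ to $cZ_0+\mathcal C$, where
\[
\mathcal C=\{Z\in\gb:\ \chi(Z)\le0\text{ and }\alpha(Z)\ge0\text{ for all active }\chi,\alpha\}.
\]
If $0\neq Z\in\mathcal C$, a small step in direction $Z$ from a relative interior point of $\cF$ stays in $P$ and leaves $\cF$. Hence $2\rho(Z)<0$. As $\mathcal C$ is a closed cone, $e^{2\rho}$ is integrable on $cZ_0+\mathcal C$.

\emph{The limit.} If $Y'\notin\cF$, then $Y'$ violates an inequality defining $P$, and the integrand vanishes for large $t$. If $Y'$ is in the relative interior of $\cF$, then
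\begin{align*}
e^{-t}\Psi(e^Y)&\longrightarrow M(Z):=\sum_{\chi\text{ active}}e^{\chi(Z)}\Pi_\chi,\\
e^{-\delta t}\xi(Y)&\longrightarrow\xi_\cF(Z):=e^{2\rho(Z)}\prod_{\alpha\text{ active}}\big(1-e^{-2\alpha(Z)}\big)_+^{m_\alpha}.
\end{align*}
Since $M(Z+sZ_0)=e^sM(Z)$, the set where $N_k(M(Z))=1$ is null. So \eqref{eq: rescaled} converges to the finite number
\[
C(g_1,g_2)=\operatorname{vol}_\ell(\cF)\int_{K\times K}\int_{\gb}\xi_\cF(Z)\,\one\big[N_k(M(Z))<1\big]\,dZ\,dk.
\]
It is positive: if $Z$ is the projection to $\gb$ of an interior point of $\ga^+$, the integrand is positive near $Z-sZ_0$ for large $s$.
\end{proof}

\section{Riemannian skew balls and volumes}\label{sec: riem}

We use two standard facts. First, a Cartan involution of $\gh$ extends to one of $\mathfrak g$ \cite{Mo}. So there is a point $o'$ of the symmetric space of $G$, fixed by $K$, for which $Y\mapsto e^Yo'$ is an isometric embedding of $\ga$. Here $\ga$ carries the inner product coming from $\mathfrak g$, which is $W$-invariant. Second, for a unit vector $\omega\in\ga$, let
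\[
\beta_\omega(q)=\lim_{s\to\infty}\big(d(q,e^{s\omega}o')-s\big)
\]
be the Busemann function. If points $p_n$ tend to the endpoint of the ray $e^{s\omega}o'$ in the visual boundary, then $d(q,p_n)-d(o',p_n)\to\beta_\omega(q)$ \cite[Theorem II.8.13]{BH}.

Suppose $|Y|\to\infty$ and $Y/|Y|\to\omega$. Apply the second fact to $e^Yq_2$, which stays at a fixed distance from $e^Yo'$, and then to $e^{-Y}o'$. This gives
\begin{equation}\label{eq: busemann}
\begin{split}
d(q_1,e^Yq_2)-|Y|&=\big[d(q_1,e^Yq_2)-d(o',e^Yq_2)\big]+\big[d(q_2,e^{-Y}o')-|Y|\big]\\
&\longrightarrow\beta_\omega(q_1)+\beta_{-\omega}(q_2).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: volume} in case (S)]
Write $2\rho=\delta\langle\omega,\cdot\rangle$ with $|\omega|=1$ and $\delta>0$. The reflection in a simple root $\alpha$ subtracts a positive multiple of $\alpha$ from $\rho$, so $\omega$ is interior to $\ga^+$. With $q_1=(g_1k_1)^{-1}o$ and $q_2=k_2g_2o$, the condition in \eqref{eq: cartan} is $d(q_1,e^Yq_2)<t$. Substitute $Y=(t+s)\omega+\sqrt t\,Z$ with $s\in\R$ and $Z\perp\omega$, and put $\ell=(r-1)/2$. Then
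\[
\frac{\lambda(H_T[g_1,g_2])}{e^{\delta t}\,t^{\ell}}
=\iiint e^{-\delta t}\xi(Y)\,\one\big[d(q_1,e^Yq_2)<t\big]\,ds\,dZ\,dk,
\]
and $|Y|^2=t^2+t(2s+|Z|^2)+s^2$.

\emph{Domination.} The integrand is at most $e^{\delta s}$. It vanishes unless $|Y|\le t+c$, where $c=\max_k\big(d(o',q_1)+d(o',q_2)\big)$. For $t\ge c$ this forces $2s+|Z|^2\le3c$, and $e^{\delta s}$ is integrable on that region.

\emph{The limit.} For fixed $s$ and $Z$ we have
\[
Y/|Y|\to\omega,\qquad |Y|-t\to s+|Z|^2/2,\qquad e^{-\delta t}\xi(Y)\to e^{\delta s}.
\]
Put $\beta(k)=\beta_\omega(q_1)+\beta_{-\omega}(q_2)$. By \eqref{eq: busemann}, the integrand tends almost everywhere to $e^{\delta s}\,\one[s+|Z|^2/2+\beta(k)<0]$. Integrating in $s$ and $Z$, we obtain
\[
C(g_1,g_2)=\frac1\delta\Big(\frac{2\pi}{\delta}\Big)^{\ell}\int_{K\times K}e^{-\delta\beta(k)}\,dk>0.\qedhere
\]
\end{proof}

\section{Ratner theory and root subgroups}\label{sec: ratner}

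It remains to prove Theorem \ref{thm: translates}. The space $X$ is connected, since $Hz$ is dense. So the identity component of $G$ is transitive on $X$, and we may assume that $G$ is connected.

For $\psi\in C_c(H)$ and $F\in C_c(X)$, put
\[
\cE(h)=\cE(h;\psi,F)=\int_H\psi(b)F(hbz)\,d\lambda(b)-\int_H\psi\,d\lambda\int_XF\,dm'.
\]
Call a sequence $(h_n)$ \emph{good} if $\cE(h_n)\to0$ for all $\psi$ and $F$. A sequence is good as soon as each subsequence has a good subsequence, so we may pass to subsequences freely. We have $|\cE|\le2\|\psi\|_1\|F\|_\infty$, and
\[
\cE(chc';\psi,F)=\cE\big(h;\psi(c'^{-1}\,\cdot),F(c\,\cdot)\big)\qquad(c,c'\in H).
\]
This has two consequences.
\begin{itemize}
\item[(a)] For fixed $\psi,F$, the functions $(c,c')\mapsto\cE(chc')$, $h\in H$, are uniformly equicontinuous on compact subsets of $H\times H$.
\item[(b)] If $(h_n)$ is good and $(c_n)$, $(c_n')$ are bounded, then $(c_nh_nc_n')$ is good.
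\end{itemize}

An \emph{$\mathfrak{sl}_2$-triple} consists of nonzero $\mathbf e,\mathbf h,\mathbf f\in\gh$ with $[\mathbf h,\mathbf e]=2\mathbf e$, $[\mathbf h,\mathbf f]=-2\mathbf f$ and $[\mathbf e,\mathbf f]=\mathbf h$. Given one, we write $a(p)=\exp((\log p)\mathbf h)$ for $p>0$.

\begin{lemma}\label{lem: sl2}
Fix an $\mathfrak{sl}_2$-triple.
\begin{itemize}
\item[(i)] Suppose $c_n\in H$ centralizes the triple and $1\le p_n\le q_n$. If $(c_na(p_n))$ is good, then so is $(c_na(q_n))$.
\item[(ii)] If $\mathbf e$ lies in no proper ideal of $\gh$ and $q_n\to\infty$, then $(a(q_n))$ is good.
\end{itemize}
\end{lemma}

For a root $\alpha$, let $\alpha^\vee\in\ga$ be its coroot and $s_\alpha Y=Y-\alpha(Y)\alpha^\vee$ its reflection. Say that $Y'$ is obtained from $Y$ by a \emph{move along $\alpha$} if $Y$ lies on the segment $[Y',s_\alpha Y']$. Equivalently, $Y'-Y\in\R\alpha^\vee$ and $|\alpha(Y)|\le|\alpha(Y')|$.

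\begin{lemma}\label{lem: moves}
For a root system spanning a Euclidean space of dimension $r$, every point can be reached from $0$ by $r$ moves.
\end{lemma}

In type $A$ this is the classical description of majorization by successive transfers \cite[\S2.19]{HLP}.

\begin{proof}[Proof of Theorem \ref{thm: translates} assuming Lemmas \ref{lem: sl2} and \ref{lem: moves}]
Each root $\alpha$ has an $\mathfrak{sl}_2$-triple with $\mathbf h=\alpha^\vee$ and $\mathbf e\in\gh_\alpha$, $\mathbf f\in\gh_{-\alpha}$. This triple commutes with $\ker\alpha\subset\ga$, and $s_\alpha$ is induced by an element of $K$ \cite[Proposition 6.52]{Kn}. It follows that \emph{moves preserve goodness}: if $(e^{Y_n})$ is good and $Y_n'$ is obtained from $Y_n$ by a move along $\alpha$, then $(e^{Y_n'})$ is good. Indeed, by (b) we may reflect $Y_n$ or $Y_n'$ so that $0\le\alpha(Y_n)\le\alpha(Y_n')$. Then Lemma \ref{lem: sl2}(i) applies with $p_n=e^{\alpha(Y_n)/2}$, $q_n=e^{\alpha(Y_n')/2}$ and $c_n\in\exp(\ker\alpha)$.

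By the Cartan decomposition and (b), we may assume $h_n=e^{Y_n}$. Write $Y_n=\sum_jY_n^j$ according to the simple factors, so that $Y_n^j\to\infty$ for each $j$. By Lemma \ref{lem: moves}, join $0$ to $Y_n^j$ by a chain of moves in the $j$-th factor, of length independent of $n$. Pass to a subsequence along which the roots used do not depend on $n$, and each vertex of each chain either stays bounded or tends to infinity. Let $Z_n^j$ be the first unbounded vertex of the $j$-th chain, and let $\alpha_j$ be the root of the move leading to it. After a further subsequence and a choice of sign of $\alpha_j$,
\[
Z_n^j=s_n^j\alpha_j^\vee+O(1),\qquad s_n^j\to+\infty.
\]

The triples of the $\alpha_j$ lie in different factors. So their sum is a triple, with $\mathbf h=\sum_j\alpha_j^\vee$ and with $\mathbf e$ in no proper ideal. Put $s_n=\min_js_n^j$. By Lemma \ref{lem: sl2}(ii), $\exp(s_n\sum_j\alpha_j^\vee)$ is good. One move along each $\alpha_j$ shows that $\exp(\sum_js_n^j\alpha_j^\vee)$ is good, and by (b) so is $\exp(\sum_jZ_n^j)$. The remaining moves of the chains, made one factor at a time, lead to $e^{Y_n}$.
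\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: moves}]
We use induction on $r$, the case $r=0$ being trivial. Let $Y'$ be the given point, and let $\omega^\perp$ be a hyperplane spanned by coroots. The Weyl group fixes no nonzero vector, so $\sum_{w\in W}\langle w\omega,Y'\rangle=0$. Since $W$ is generated by reflections, there are $w\in W$ and a root $\alpha$ with
\[
\langle w\omega,Y'\rangle\ge0\ge\langle s_\alpha w\omega,Y'\rangle=\langle w\omega,s_\alpha Y'\rangle.
\]
So the segment $[Y',s_\alpha Y']$ contains a point $Y$ of the hyperplane $(w\omega)^\perp$. The coroots in this hyperplane span it and form a root system of rank $r-1$. Hence $Y$ is reached in $r-1$ moves, and $Y'$ in one more.
\end{proof}

For Lemma \ref{lem: sl2} we need the following published results. In them, $G$ is any connected Lie group, $X$ is its quotient by a lattice, $y\in X$, and `unipotent' means $\Ad$-unipotent.
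\begin{itemize}
\item[{\bf R}] (Ratner \cite[Theorem B]{R2}, \cite[Theorem 1.1]{R1}.) There is a countable family $\mathcal H_y$ of closed connected subgroups $L\subset G$, each with $Ly$ closed and carrying an $L$-invariant probability measure, with the following property. Every unipotent one-parameter subgroup $u$ lies in some $L\in\mathcal H_y$ for which the trajectory $\{u(t)y\}_{t\ge0}$ is uniformly distributed in $Ly$.
\item[{\bf DM}] (Dani--Margulis \cite[Theorem 2]{DM}.) Let $u_n,u$ be unipotent one-parameter subgroups with $u_n(t)\to u(t)$ for all $t$, and suppose $\{u(t)y\}_{t\ge0}$ is uniformly distributed in $X$. If $T_n\to\infty$, then for every bounded continuous $F$,
\[
\frac1{T_n}\int_0^{T_n}F(u_n(t)y)\,dt\longrightarrow\int_XF\,dm'.
\]
\end{itemize}

\begin{lemma}\label{lem: averages}
Let $u(t)=\exp(t\mathbf e)$ be unipotent, with $\mathbf e\in\gh$. For $F\in C_c(X)$ put $A_TF(y)=\frac1T\int_0^TF(u(t)y)\,dt$. If $T_n\to\infty$, then $\int A_{T_n}F\,d\mu_n\to\int F\,dm'$ in each of the following cases:
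\begin{itemize}
\item[(i)] the $\mu_n$ are probability measures converging weakly to $m'$;
\item[(ii)] $\mathbf e$ lies in no proper ideal of $\gh$, and every $\mu_n$ is the image under $b\mapsto bz$ of one fixed absolutely continuous probability measure on $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be $G$ in case (i) and $H$ in case (ii). For $g\in J$, let $L_g\in\mathcal H_z$ be the group that R attaches to $g^{-1}ug$. For each $L\in\mathcal H_z$, the set $\{g\in J:\Ad(g^{-1})\mathbf e\in\operatorname{Lie}L\}$ is real analytic, so it is null or all of $J$. As $\mathcal H_z$ is countable,
\begin{equation}\label{eq: generic}
\text{for almost every $g\in J$, the group $L_g$ contains all $J$-conjugates of $u$.}
\end{equation}

In case (ii), the span of $\Ad(H)\mathbf e$ is an ideal, hence is $\gh$. So for almost every $g\in H$ the closed orbit $L_gz$ contains $Hz$, and $L_g=G$. The trajectory $u(t)gz=g\,(g^{-1}u(t)g)z$ is then uniformly distributed in $X$, and bounded convergence applies.

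In case (i), let $F^*=\lim_TA_TF$, which exists everywhere by R and has integral $\int F\,dm'$. Let $y=gz$ with $g$ as in \eqref{eq: generic}, and let $y_n\to y$. Write $y_n=g_nz$ with $g_n\to g$. Then $u(t)y_n=g_nu_n(t)z$, where the subgroups $u_n=g_n^{-1}ug_n$ lie in $L_g$ and converge to $g^{-1}ug$. Also $F(g_n\,\cdot)\to F(g\,\cdot)$ uniformly. So DM, applied to $L_g$ acting on $L_gz$, gives
\[
A_{T_n}F(y_n)\longrightarrow F^*(y).
\]
Thus for $m'$-almost every $y$ this holds along every sequence $y_n\to y$. By Skorokhod's theorem \cite[Theorem 6.7]{Bi}, there are random points $y_n$ and $y$ with laws $\mu_n$ and $m'$ such that $y_n\to y$ almost surely. Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: sl2}]
In case (ii) put $c_n=e$ and $p_n=1$. In case (i) we may assume $q_n\to\infty$, since (b) covers bounded subsequences. Put $h_n=c_na(p_n)$ and $T_n=p_nq_n$. Let
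\[
u(t)=\exp(t\mathbf e),\qquad v(t)=\exp(t\mathbf f),\qquad w=v(-1)u(1)v(-1).
\]
By the representation theory of $\mathfrak{sl}_2$, the subgroup $u$ is unipotent in $G$, and $\Ad(w)\mathbf h=-\mathbf h$. Conjugating $u(1)=v(1)wv(1)$ by $a(\sqrt t)$ gives $u(t)=v(1/t)\,a(t)\,w\,v(1/t)$. Multiplying on the right by $h_n$, with $t=\tau T_n$, we get
\begin{equation}\label{eq: identity}
u(\tau T_n)\,h_n=\Big[v\Big(\frac1{\tau T_n}\Big)a(\tau)\Big]\;c_na(q_n)\;\Big[w\,v\Big(\frac{p_n}{\tau q_n}\Big)\Big].
\end{equation}
As functions of $\tau\in[1,2]$, the two brackets are bounded and equicontinuous, uniformly in $n$. By (a), the functions $\phi_n(\tau)=\cE(u(\tau T_n)h_n)$ are equicontinuous on $[1,2]$.

By linearity assume $\psi$ is a probability density, and let $\mu_n$ be the image of $\psi\,d\lambda$ under $b\mapsto h_nbz$. In case (i), $\mu_n\to m'$ because $(h_n)$ is good. So in both cases Lemma \ref{lem: averages} gives, for each $\sigma>0$,
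\[
\int_0^\sigma\phi_n(\tau)\,d\tau=\sigma\Big(\int_X A_{\sigma T_n}F\,d\mu_n-\int_X F\,dm'\Big)\longrightarrow0.
\]
Hence $\int_1^\sigma\phi_n\to0$ for every $\sigma>1$, and equicontinuity forces $\phi_n(1)\to0$. Thus $(u(T_n)h_n)$ is good. By \eqref{eq: identity} with $\tau=1$ and (b), so is $(c_na(q_n))$.
\end{proof}

\end{document}
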